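\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,mathrsfs}
\usepackage[normalem]{ulem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{stmt}[1]
  {\par\medskip\noindent\uline{#1}.\kern.6em\itshape}{\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent\uline{#1}.\kern.6em}
\newcommand{\partie}[2]{\par\bigskip\noindent #1. \uline{#2}.\par\medskip}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
\uline{THE LIPSCHITZ CHAIN RULE BY ORTHOGONALITY OF LEVELS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

This note gives a short proof of a result of Bouleau [2]:

\begin{stmt}{PROPOSITION 1}
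Every function of a regular Dirichlet space, taken in a quasi-continuous
version, maps its own local energy measure to a measure on $\RR$ that has
a density.
\end{stmt}

We also prove the theorem from which it is deduced in [2], the chain rule
for Lipschitz functions of one variable. Jumps and killing are allowed,
and the function $u$ of the Dirichlet space need not be bounded. The
earlier proofs known to us begin by establishing the chain rule for $C^1$
functions, and most of their work lies there. We do without that step.

Part I fixes the notation. Part II contains the argument: the error in the
chain rule for the truncation at level $a$ lives on $\{u=a\}$, so the
errors at different levels are orthogonal; being weakly right-continuous
in $a$, they vanish. Part III deduces Proposition 1 and compares the proof
with its predecessors.

\partie{I}{MARTINGALES OF A DIRICHLET SPACE}

a) The setting is that of [2], Part II, and our reference for the general
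theory is [6]. Thus $(\Phi,\DD)$ is a regular symmetric Dirichlet form on
$L^2(E,m)$, and $\DD$ is a Hilbert space for
$\Phi_1=\Phi+(\cdot,\cdot)_{L^2(m)}$. The associated Hunt process $X$ has
cemetery $\delta$, and by symmetry its transition function satisfies
$mP_t\le m$ on $E$. For $v\in\DD$ we choose a finite Borel
quasi-continuous version $\tilde v$, with $\tilde v(\delta)=0$.

The letters $g,g_n$ stand for bounded Borel functions on $\RR$, defined at
every point, and
\[
G(y)=\int_0^y g(z)\,dz,\qquad G_n(y)=\int_0^y g_n(z)\,dz .
\]
Normal contractions operate on $\DD$ ([6], \S1.4), so that for $u\in\DD$
\begin{equation}\tag{1}
G\circ u\in\DD,\qquad
\Phi_1(G\circ u,G\circ u)\le\|g\|_\infty^2\,\Phi_1(u,u).
\end{equation}
We take $G\circ\tilde u$ as the quasi-continuous version of $G\circ u$.

\medskip
b) Write $\MM$ for the space of martingale additive functionals of finite
energy, two of them being identified when they are
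$\PP_x$-indistinguishable for quasi-every $x$. It is a Hilbert space
([6], Theorem 5.2.1) for
\[
e(M,M')=\lim_{t\downarrow0}\frac1{2t}\,\EE_m\langle M,M'\rangle_t,
\qquad e(M)=e(M,M).
\]
Its continuous elements form a closed subspace $\MM^c$. If $M\in\MM^c$ and
$h$ is bounded and Borel, the stochastic integral
$\int_0^\cdot h(X_s)\,dM_s$ belongs to $\MM^c$ ([6], \S5.6). Our starting
point, as in [2], is Fukushima's decomposition ([6], Theorem 5.2.2).

\begin{stmt}{PROPOSITION 2}
To each $v\in\DD$ correspond a unique $M^v\in\MM$ and a unique continuous
additive functional $A^v$ with $\EE_m[(A^v_t)^2]=o(t)$ as $t\downarrow0$,
such that, $\PP_x$-a.s.\ for quasi-every $x$,
\begin{equation}\tag{2}
\tilde v(X_t)=\tilde v(X_0)+M^v_t+A^v_t\qquad(t\ge0).
\end{equation}
The map $v\mapsto M^v$ is linear, and $e(M^v)\le\Phi(v,v)$.
\end{stmt}

Split $M^v=Dv+M^{v,d}$ into its continuous and purely discontinuous parts;
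$Dv$ is the orthogonal projection of $M^v$ on $\MM^c$. Hence
\uline{$D$ is a bounded linear map from $\DD$ to $\MM^c$}. The
\uline{local energy measure} of $v$ is the finite measure $\mu_v$ given,
for Borel $h\ge0$, by
\[
\int h\,d\mu_v=\lim_{t\downarrow0}\frac1{2t}\,
\EE_m\int_0^t h(X_s)\,d\langle Dv,Dv\rangle_s .
\]
We call $\nu_v$ its image under $\tilde v$.

\medskip
c) Two more classical facts will be used. The first concerns any
square-integrable martingale $M$, with continuous part $M^c$. Given $s<t$,
let $S_n(Z)$ be the sum of the squared increments of a process $Z$ along
the subdivision of $[s,t]$ into $n$ equal parts. Then
([8], Theorems I.4.47 and I.4.52), with convergence in probability,
\begin{equation}\tag{3}
S_n(M)\longrightarrow[M,M]_t-[M,M]_s
\ \ge\ \langle M^c,M^c\rangle_t-\langle M^c,M^c\rangle_s .
\end{equation}

The second serves only to put the conclusion in the form it has in [2].
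Let $(N,\xi)$ be a L\'evy system of $X$, $\eta$ the Revuz measure of
$\xi$, and $k(dx)=N(x,\{\delta\})\,\eta(dx)$ the killing measure. For all
$v\in\DD$ ([6], \S5.3),
\begin{equation}\tag{4}
\Phi(v,v)=e(Dv)
+\frac12\iint_{E\times E}\bigl(\tilde v(y)-\tilde v(x)\bigr)^2
N(x,dy)\,\eta(dx)+\int\tilde v^2\,dk .
\end{equation}
No chain rule is involved in (4). It comes from the identity
$\Phi(v,v)=e(M^v)+\frac12\int\tilde v^2dk$ on summing, with the L\'evy
system, the squared jumps of $M^v$, which are those of $\tilde v(X)$. The
jump to $\delta$ supplies the other half of the last term.

\partie{II}{THE CHAIN RULE, ONE LEVEL AT A TIME}

Fix $u\in\DD$ and put $Y=\tilde u(X)$, a c\`adl\`ag process by (2). For
$M\in\MM^c$ and $f$ bounded and Borel on $\RR$, write
$f\bullet M=\int_0^\cdot f(Y_s)\,dM_s$. The usual rules for stochastic
integrals and their brackets give
\begin{equation}\tag{5}
\begin{gathered}
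f\bullet(g\bullet M)=(fg)\bullet M,\qquad
e(f\bullet M,M')=e(M,f\bullet M'),\\
e(f\bullet Du)=\int f^2\,d\nu_u .
\end{gathered}
\end{equation}

We need the local property of $D$. Both the property and its proof by
quadratic variation are classical (cf.~[6], Lemma 5.3.1, and [4], \S4.3);
we give the argument in full.

\begin{stmt}{LEMMA 3}
If $g$ vanishes on an open interval $I$, bounded or not, then
$\one_I\bullet D(G\circ u)=0$.
\end{stmt}

\head{Proof}
Put $v=G\circ u$ and $C=\langle Dv,Dv\rangle$, and fix $s<t$. By the
Markov property and $mP_r\le m$,
\[
\EE_m\,S_n(A^v)\le n\,\EE_m\bigl[(A^v_{(t-s)/n})^2\bigr]\longrightarrow0,
\]
so $S_n(A^v)\to0$ $\PP_m$-a.e.\ along a subsequence. On the event that $Y$
stays in $I$ during $[s,t]$, the process $\tilde v(X)=G(Y)$ is constant on
$[s,t]$, and (2) gives $S_n(M^v)=S_n(A^v)$. Applying (3) under $\PP_x$ for
$m$-almost every $x$, we find that $C_t=C_s$ $\PP_m$-a.e.\ on this event.

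So, $\PP_m$-a.e., the measure $dC$ charges no interval with rational
endpoints during which $Y$ stays in $I$. These intervals cover
$\{r>0:Y_r\in I\}$, except perhaps for jump times of $Y$. The latter are
countable and $C$ is continuous. Hence
$\int_0^\infty\one_I(Y_r)\,dC_r=0$ $\PP_m$-a.e., and
$e(\one_I\bullet Dv)=0$.
\fin

Consider now the error in the chain rule,
\[
R(g)=D(G\circ u)-g\bullet Du\ \in\MM^c .
\]
It is linear in $g$, and $R(1)=0$. We show in three steps that it is
always zero.

\medskip
a) \emph{If $g_n\to g$ pointwise and $|g_n|\le c$, then $R(g_n)\to R(g)$
weakly.}

Indeed $G_n\to G$ pointwise and $|G_n\circ u|\le c|u|$, so
$G_n\circ u\to G\circ u$ in $L^2(m)$. By (1) this sequence is bounded in
the Hilbert space $\DD$. Its only possible weak cluster point is
$G\circ u$, so it converges weakly to $G\circ u$ in $\DD$. Therefore
$D(G_n\circ u)\to D(G\circ u)$ weakly. Also
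$g_n\bullet Du\to g\bullet Du$ in norm, by (5) and dominated convergence.

\medskip
b) \emph{For every $a\in\RR$, the error $R_a=R(\one_{(-\infty,a]})$ is
zero.}

By Lemma 3 and (5), $\one_I\bullet R(g)=0$ when $g$ vanishes on the open
interval $I$. As $R(1)=0$, the same holds when $g$ is constant on $I$.
Taking $I=(-\infty,a)$ and $I=(a,\infty)$, we get
\[
R_a=\one_{\{a\}}\bullet R_a .
\]
By (5), then, $e(R_a,R_b)=0$ whenever $a\ne b$. But
$\one_{(-\infty,a+1/n]}\to\one_{(-\infty,a]}$ at every point, so a) gives
\begin{equation}\tag{6}
e(R_a,R_a)=\lim_n\,e(R_a,R_{a+1/n})=0 .
\end{equation}

\medskip
c) The kernel of $R$ is a vector space. It contains the constants and the
indicators of the half-lines $(-\infty,a]$, and by a) it is stable under
bounded pointwise limits. By the monotone class theorem it contains every
bounded Borel function.

\medskip
Thus $D(G\circ u)=g\bullet Du$ in $\MM$, and
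$e(D(G\circ u))=\int g^2d\nu_u$ by (5). Substituting in (2) and (4) with
$v=G\circ u$, we obtain Theorem 5 of [2]:

\begin{stmt}{THEOREM 4}
Suppose that $u\in\DD$ and that $G$ is the primitive, vanishing at $0$, of
a bounded Borel function $g$. Then $G\circ u$ lies in $\DD$. For
quasi-every $x$, $\PP_x$-a.s.\ for all $t\ge0$,
\begin{equation}\tag{7}
G(\tilde u(X_t))=G(\tilde u(X_0))+\int_0^t g(\tilde u(X_s))\,d(Du)_s
+M^{G\circ u,d}_t+A^{G\circ u}_t ,
\end{equation}
the stochastic integral being the continuous martingale part. Moreover
\begin{equation}\tag{8}
\begin{split}
\Phi(G\circ u,G\circ u)=\int g^2\,d\nu_u
&+\frac12\iint_{E\times E}
\bigl(G(\tilde u(y))-G(\tilde u(x))\bigr)^2N(x,dy)\,\eta(dx)\\
&+\int G(\tilde u)^2\,dk .
\end{split}
\end{equation}
\end{stmt}

(The factor $\frac12$ in (8) is missing from formula (24) in the English
version of [2]. It is present in the computation on p.~158 that leads to
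that formula.)

\partie{III}{THE IMAGE OF THE LOCAL ENERGY}

Proposition 1, which is Corollary 6 of [2], now follows as it does there.

\begin{stmt}{COROLLARY 5}
For each $u\in\DD$, one has $\nu_u(B)=0$ for every Borel set
$B\subset\RR$ of Lebesgue measure zero.
\end{stmt}

\head{Proof}
For $g=\one_B$ the primitive $G$ is identically zero. Hence
$\nu_u(B)=e(\one_B\bullet Du)=e(D(G\circ u))=0$.
\fin

\head{Remark 6}
For Brownian motion, $\DD=H^1(\RR^d)$ and
$\mu_v=\frac12|\nabla v|^2dx$. Let $u\in L^2_{\mathrm{loc}}(\RR^d)$ have
its gradient in $L^2(\RR^d)$, and apply Corollary 5 to $\chi u$, where
$\chi\in C_c^\infty$ equals $1$ on an arbitrarily large ball. One finds
$\int_{\{u\in B\}}|\nabla u|^2dx=0$ for every Lebesgue-null Borel set $B$.
This is the Euclidean statement that opens [2].

\head{Remark 7}
The $C^1$ chain rule goes back to Le Jan [9]. In [2] it is proved by
regularizing $u$ with the resolvent, applying It\^o's formula with jumps,
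and passing to the limit with Ancona's theorem [1]. The extension to Borel
$g$ then requires a Cauchy estimate for each of the three terms of (8).
The route of [6] (\S3.2 and \S5.6) to the $C^1$ rule is a product rule for
bounded functions, followed by polynomial approximation. Part II uses none
of these steps, and the jumps enter it only through being countable.

\head{Remark 8}
The shortest earlier proof of absolute continuity that we know is that of
Bouleau and Hirsch ([3], Theorem I.5.2.3; cf.~[4], Theorem 4.3.8), in the
form recalled by Eriksson-Bique and Murugan ([5], \S1.2). It approximates
the identity by $C^1$ functions whose derivatives vanish on a compact null
set $K$, and takes a weak limit. It occupies a few lines once the $C^1$
chain rule has been proved. Steps a)--c) are of comparable length, but
they start from Lemma 3, the trivial-looking case of the chain rule in
which $G$ is constant on an interval, and they yield all of Theorem 4.

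A reader who wants only Corollary 5 can also run their argument on
Lemma 3 alone. Let $g_n$ be the indicator of
$\{y:\operatorname{dist}(y,K)\ge1/n\}$. It vanishes on finitely many
disjoint open intervals that cover $K$, so
$\one_K\bullet D(G_n\circ u)=0$. Moreover $g_n\to\one_{\RR\setminus K}$,
whose primitive is the identity, so $D(G_n\circ u)\to Du$ weakly as in a).
By (5),
\[
\nu_u(K)=e(Du,\one_K\bullet Du)
=\lim_n e\bigl(\one_K\bullet D(G_n\circ u),Du\bigr)=0,
\]
and one concludes by the inner regularity of $\nu_u$.

\head{Remark 9}
Applying the closedness of $\Phi$ to the functions $G_n\circ u$ is
Bouleau's idea, and step a) is the weak version of it found in [5].
Reaching a chain rule from locality through piecewise affine functions is
familiar in analysis on metric spaces (cf.\ Gigli [7], \S2.2). There
locality is available on all Borel sets, which already takes care of the
sets $\{u=a\}$. Sasaya ([10], \S4) uses truncations at neighboring levels
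to compute the energy of piecewise affine images for strongly local
$p$-energy forms. The identity $R_a=0$ is the continuous martingale part
of a Tanaka formula, which Walsh [11] obtains downstream of the $C^1$
chain rule. What we have not met elsewhere is the orthogonality argument
(6), which allows this identity to be proved first and everything else to
be deduced from it.

\bigskip
\begin{center}
\uline{BIBLIOGRAPHY}
\end{center}

\begin{list}{}{\setlength{\leftmargin}{3em}\setlength{\labelwidth}{2.4em}}

\item[{[1]}] \uline{ANCONA A.}\\
-- Continuit\'e des contractions dans les espaces de Dirichlet.
{\it Lect. Notes in Math.} 563, Springer (1976).

\item[{[2]}] \uline{BOULEAU N.}\\
-- D\'ecomposition de l'\'energie par niveau de potentiel.
{\it Lect. Notes in Math.} 1096, 149--172, Springer (1984). English
version: Energy decomposition by potential level, arXiv:2608.14069.

\item[{[3]}] \uline{BOULEAU N., HIRSCH F.}\\
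-- {\it Dirichlet Forms and Analysis on Wiener Space}. De Gruyter (1991).

\item[{[4]}] \uline{CHEN Z.-Q., FUKUSHIMA M.}\\
-- {\it Symmetric Markov Processes, Time Change, and Boundary Theory}.
Princeton University Press (2012).

\item[{[5]}] \uline{ERIKSSON-BIQUE S., MURUGAN M.}\\
-- On the energy image density conjecture of Bouleau and Hirsch.
arXiv:2510.13659 (2025).

\item[{[6]}] \uline{FUKUSHIMA M., OSHIMA Y., TAKEDA M.}\\
-- {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed.
De Gruyter (2011).

\item[{[7]}] \uline{GIGLI N.}\\
-- Nonsmooth differential geometry: an approach tailored for spaces with
Ricci curvature bounded from below. {\it Mem. Amer. Math. Soc.} 251
(2018); arXiv:1407.0809.

\item[{[8]}] \uline{JACOD J., SHIRYAEV A.N.}\\
-- {\it Limit Theorems for Stochastic Processes}, 2nd ed. Springer (2003).

\item[{[9]}] \uline{LE JAN Y.}\\
-- Mesures associ\'ees \`a une forme de Dirichlet, applications.
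{\it Bull. Soc. Math. France} 106, 61--112 (1978).

\item[{[10]}] \uline{SASAYA K.}\\
-- Construction of $p$-energy measures associated with strongly local
$p$-energy forms. arXiv:2502.10369 (2025).

\item[{[11]}] \uline{WALSH A.}\\
-- Extended It\^o calculus for symmetric Markov processes.
{\it Bernoulli} 18, 1150--1171 (2012).

\end{list}

\end{document}
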